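\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sd}{{\mathbb S^d}}
\newcommand{\iS}[1]{\int_{\Sd}#1\,d\mu}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ii}{\mathsf i}
\newcommand{\hh}{\mathsf h}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Optimal exponents in improved interpolation inequalities on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolbeault and Esteban strengthened the subcritical interpolation inequalities on
$\Sd$ to a nonlinear inequality that depends on an exponent $\gamma$. We find the
optimal exponent for $1<p\le2+2/(d+1)$ in every dimension, including the
logarithmic Sobolev case. We also find it for $p$ close to the critical exponent
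when $d\ge3$. For all other subcritical $p$ covered by their theorem, we obtain a
strictly larger explicit exponent. A global stability estimate with optimal
constant follows.
\end{abstract}

\section{Introduction}

Let $d\mu$ be the normalized volume measure on the unit sphere $\Sd$ and let
$\|\cdot\|_q$ be the norm of $\mathrm L^q(\Sd,d\mu)$. We write $2^*=2d/(d-2)$ if
$d\ge3$, $2^*=\infty$ if $d\le2$, and $\delta=\delta(p)=2d-p(d-2)$. For $1<p<2^*$,
the \emph{Gagliardo-Nirenberg-Sobolev inequality} reads
\begin{equation}\label{GNS}
\|\nabla u\|_2^2\ge d\,\mathsf e[u]\quad\forall\,u\in\mathrm H^1(\Sd)\,,
\qquad\mathsf e[u]:=\frac{\|u\|_p^2-\|u\|_2^2}{p-2}\,.
\end{equation}
At $p=2$, all expressions are defined by continuity. Thus
$\mathsf e[u]=\frac12\iS{u^2\log(u^2/\|u\|_2^2)}$, and \eqref{GNS} is then the
logarithmic Sobolev inequality. Inequality~\eqref{GNS} was proved by D.~Bakry and
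M.~\'Emery~\cite{BE} for $p\le2^\#:=(2d^2+1)/(d-1)^2$, and for all $p\in(2,2^*)$ by
M.-F.~Bidaut-V\'eron and L.~V\'eron~\cite{BVV} and by W.~Beckner~\cite{Be}.

The constant $d$ is optimal, but the inequality can be strengthened to
\begin{equation}\label{Imp}
\|\nabla u\|_2^2\ge\frac d{2-p-\gamma}
\Big(\|u\|_2^2-\|u\|_p^{2-\frac{2\gamma}{2-p}}\,\|u\|_2^{\frac{2\gamma}{2-p}}\Big)
\quad\forall\,u\in\mathrm H^1(\Sd)\setminus\{0\}\,.
\end{equation}
A form of \eqref{Imp} that includes the limit cases $p=2$ and $\gamma=2-p$ is
\[
\ii\ge d\,\Phi_{p-2+\gamma}(\hh)\,,\qquad
\ii:=\frac{\|\nabla u\|_2^2}{\|u\|_2^2}\,,\quad
\hh:=\frac1{p-2}\log\frac{\|u\|_p^2}{\|u\|_2^2}\ge0\,,\quad
\Phi_\kappa(s):=\frac{e^{\kappa s}-1}\kappa\,.
\]
It reduces to \eqref{GNS} if $\gamma=0$ and gets stronger as $\gamma$ increases.
Following earlier work on improved inequalities \cite{AD,Dem,DEKL}, J.~Dolbeault
and M.J.~Esteban proved, as the main theorem of~\cite{DE}, that \eqref{Imp} holds
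for $p\le2^\#$ with
\[
\gamma=\gamma^\#:=\frac{(p-1)\,(d\,\delta-p+1)}{(d+2)^2}\,.
\]
If $d\ge2$, this exponent equals $\big(\frac{d-1}{d+2}\big)^2(p-1)(2^\#-p)$.

Since then, R.~Frank~\cite{F} has shown that for $p>2$ the deficit in \eqref{GNS}
controls the fourth power of the distance to the constants. He found the exact
behaviour near the constants, while his global constant comes from compactness.
G.~Brigati, J.~Dolbeault and N.~Simonov~\cite{BDS} obtained explicit, non-optimal
constants by combining the estimates of~\cite{DE} with spectral decompositions.
E.~Bou Dagher and J.~Dolbeault~\cite{BD} studied \eqref{Imp} for $p>2$ as a phase
transition problem. They compared it with the Euclidean inequality and analysed the
bifurcation formally and numerically. In their main theorem, the range in which
\eqref{Imp} is established is again $\gamma\le\gamma^\#$. See also~\cite{DEFFL} for
stability at $p=2^*$, and~\cite{WZ} for a sharp Gagliardo-Nirenberg inequality on
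$\Sd$ that involves other norms.

This paper is about the \emph{optimal exponent}
\[
\Gamma(p,d):=\max\big\{\gamma\ge0\,:\,\text{\eqref{Imp} holds}\big\}\,.
\]
To our knowledge, its value had not been determined for any $p\in(1,2^*)$.

\section{Main results}

Let us define
\[
\gamma_\star:=\frac{(d+1)\,(p-1)\,\delta}{(d+2)\,(d+3)}\,.
\]
Two families of test functions, given in Appendix~\ref{A}, show that
\begin{equation}\label{Upper}
\Gamma(p,d)\le\min\{\gamma_\star,\,\delta/d\}\quad\forall\,p\in(1,2^*)\,.
\end{equation}
Each of these two bounds is attained on an interval of values of $p$.

\begin{theorem}\label{T1}
Let $d\ge1$ and
\begin{equation}\label{Range}
1<p\le2+\frac2{d+1}\,.
\end{equation}
Then $\Gamma(p,d)=\gamma_\star$. With $\gamma=\gamma_\star$, equality holds in
\eqref{Imp} only for constant functions.
\end{theorem}

On the circle, the exponent $(p-1)/3$ of~\cite{DE} becomes $(p-1)(p+2)/6$. For
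$p=2$, any $d\ge1$ and $\|u\|_2=1$, Theorem~\ref{T1} is the inequality
\[
\iS{u^2\log u^2}\le\frac{(d+2)(d+3)}{2\,(d+1)}\,
\log\Big(1+\frac{4\,(d+1)}{d\,(d+2)(d+3)}\,\|\nabla u\|_2^2\Big)\,.
\]
The theorem also gives a stability estimate with the best possible constant.

\begin{corollary}\label{C1}
Under Condition~\eqref{Range}, we have
\[
\|\nabla u\|_2^2-d\,\mathsf e[u]\ge\frac{d\,\gamma_\star}2\,
\frac{\mathsf e[u]^2}{\|u\|_2^2}\quad\forall\,u\in\mathrm H^1(\Sd)\setminus\{0\}\,,
\]
and the constant $d\,\gamma_\star/2$ is optimal.
\end{corollary}

The second theorem concerns the other end of the subcritical range, where
$\gamma^\#$ is negative.

\begin{theorem}\label{T2}
For each $d\ge3$ there is $p_d\in(2,2^*)$ such that $\Gamma(p,d)=\delta/d$ for all
$p\in(p_d,2^*)$. That is, with the scale invariant exponent
$\theta=d\,(p-2)/(2p)$,
\[
\|u\|_p^2\le\Big(\|u\|_2^2+\frac{2p}{d^2}\,\|\nabla u\|_2^2\Big)^\theta\,
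\|u\|_2^{2(1-\theta)}\quad\forall\,u\in\mathrm H^1(\Sd)\,.
\]
\end{theorem}

The number $p_d$ comes from a compactness argument and is not explicit. Outside the
ranges of Theorems~\ref{T1} and~\ref{T2} we do not determine $\Gamma$, but we still
improve on $\gamma^\#$.

\begin{theorem}\label{T3}
Let $d\ge1$ and $2<p<2^*$.
\begin{enumerate}
\item[(i)] With $\omega=\delta/(d+2)$ and $\beta=\min\{1,p-2,\omega/2\}$, we have
$\Gamma(p,d)\ge\gamma^\#+\frac14\,\beta\,(\omega-\beta)>\gamma^\#$.
\item[(ii)] If $d\ge3$ and $p\ge2+2/d$, then
$\Gamma(p,d)\ge d\,(p-1)\,(d+4-2p)\,\delta/(d+2)^3$.
\end{enumerate}
\end{theorem}

If $d\ge4$, the bound (ii) is positive up to the critical exponent. By using (i)
for $p\le2+2/d$ and (ii) otherwise, we get
$\frac{d-5}{d-2}\,\gamma_\star\le\Gamma\le\gamma_\star$ for $d\ge6$. Hence
$\Gamma/\gamma_\star\to1$ as $d\to\infty$, uniformly in $p\in(1,2^*)$.

The proof in~\cite{DE} uses the heat flow, drops a square and applies the
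Cauchy-Schwarz inequality. Neither of the last two steps is sharp near the
constants. We work instead with the equation of a hypothetical counterexample
(Section~\ref{S3}). The main new ingredients are a pointwise lower bound on its
second derivative and a combination of integral identities that loses nothing at
leading order (Section~\ref{S4}). Theorems~\ref{T2} and~\ref{T3} are proved in
Section~\ref{S5}.

\section{Euler-Lagrange equation and \emph{carr\'e du champ} identities}\label{S3}

Let $z\in[-1,1]$ be the last coordinate on $\Sd$ and let $\nu=1-z^2$. On functions
of $z$, the measure $d\mu$ is proportional to $\nu^{d/2-1}dz$, and we have
$|\nabla u|^2=\nu\,u'^2$ and $\Delta u=\nu\,u''-d\,z\,u'$.

\begin{lemma}\label{LEL}
Let $1<p<2^*$ and $0<\gamma<\delta/d$. Assume that
\begin{equation}\label{Rev}
\ii\le d\,\Phi_{p-2+\gamma}(\hh)
\end{equation}
for some nonconstant function. Then \eqref{Rev} holds for a nonconstant,
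nonnegative $u\in C^2(\Sd)$, with $\|u\|_2=1$, which is a nondecreasing function of
$z$ and solves
\begin{equation}\label{EL}
-\Delta u=F(u)\,,\quad\text{where}\quad
s\,F'(s)-(p-1)\,F(s)=(d+\eps)\,s\quad\text{and}\quad\eps=\gamma\,\ii\,.
\end{equation}
If $p\ge2$, then $u$ is positive.
\end{lemma}

\begin{proof}
Let $\kappa=p-2+\gamma$, so that $\kappa<2p/d$. Consider
$\mathcal F=\frac1\kappa\log(1+\kappa\,\ii/d)-\hh$. The first term is understood as
$\ii/d$ if $\kappa=0$, and as $+\infty$ if $1+\kappa\,\ii/d\le0$. Then \eqref{Rev}
means $\mathcal F\le0$.

We have $\hh\le\frac d{2p}\log(1+\ii)+C$. For $p>2$ this is the usual
Gagliardo-Nirenberg inequality. It extends to $p\le2$ because $p\,\hh$ is
nondecreasing in $p$, by H\"older's inequality. Hence $\mathcal F$ is coercive on
$\{\|u\|_2=1\}$, and it has a minimizer by Rellich's theorem. Since $\mathcal F$
vanishes on constants, the assumption gives a nonconstant minimizer. We replace its
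modulus by its symmetric rearrangement, which preserves $\hh$ and does not increase
$\ii$ (see~\cite{Ba}). The Euler-Lagrange equation is $-\Delta u=F(u)$ with
\[
F(s)=\ii\,s+(d+\kappa\,\ii)\,\frac{\|u\|_p^{-p}\,s^{p-1}-s}{p-2}\,,
\]
where the fraction is $s\,(\log s-\hh)$ if $p=2$. This gives \eqref{EL}. Regularity
is standard, as the equation is subcritical. Positivity for $p\ge2$ follows from
the strong maximum principle (see~\cite{V} for $p=2$).
\end{proof}

From now on, $u$ is the function of Lemma~\ref{LEL}. Let
$z_0=\inf\{z:u(z)>0\}\in[-1,1)$. Wherever it is positive, poles included, $u$ is a
smooth function of $z$. By differentiating \eqref{EL}, we get
\begin{equation}\label{ODE3}
\nu\,u'''-(d+2)\,z\,u''+\eps\,u'=(p-1)\,\frac{u'}u\,(\nu\,u''-d\,z\,u')\,.
\end{equation}
The right-hand side is $-(p-1)\,u'F(u)/u$, so $u'\ge0$ solves a linear second order
equation. As $u'\not\equiv0$, it follows that $u'>0$ on $(z_0,1)$.

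We shall use the constants
\[
a=p-2\,,\quad\tau=\frac{d\,(p-1)}{d+2}\,,\quad\sigma=\tau-1\,,\quad
\alpha=\frac{2\tau}d\,,\quad\omega=\frac\delta{d+2}\,,\quad K=\tau\,\omega\,,
\]
which satisfy
\begin{equation}\label{Rel}
\alpha=\omega+\sigma\,,\quad a=\omega+2\sigma\,,\quad
\gamma^\#=K-\frac{\alpha^2}4=\omega-\frac{(\omega-\sigma)^2}4\,,\quad
\gamma_\star=\frac{(d+1)(d+2)}{d\,(d+3)}\,K\,.
\end{equation}
On $(z_0,1)$, we define
\[
g=\frac{u'}u\,,\quad Q=g'-\sigma\,g^2\,,\quad X=\nu\,g^2\,,\quad
E=\nu\,Q\,,\quad V=z\,\nu\,g\,.
\]
Since $u''=u\,(Q+\tau g^2)$, Equation~\eqref{ODE3} becomes
\begin{equation}\label{ODE}
\nu\,\big(Q'+(2-\omega)\,g\,Q-K\,g^3\big)-(d+2)\,z\,Q+\eps\,g=0\,.
\end{equation}
Finally, let
\[
\av\phi=\int_{\{u>0\}}\phi\,u^2\,d\mu\quad\text{and}\quad
\D\phi=\nu\,\phi'+(2\,\nu\,g-d\,z)\,\phi\,.
\]
Then $\av1=1$ and $\av X=\ii$. Moreover
$\nu^{d/2-1}u^2\,\D\phi=(\nu^{d/2}u^2\phi)'$. So if $u$ is positive,
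$\av{\D\phi}=0$ for every $\phi\in C^1[-1,1]$.

\begin{lemma}\label{LId}
Each of the following functions has zero average with respect to $\av\cdot$:
\begin{align}
\D z&=(d+1)\,\nu-d+2\,V\,,\label{I1}\\
\D(z\,\nu)&=(d+3)\,\nu^2-(d+2)\,\nu+2\,\nu\,V\,,\label{I2}\\
\D(z\,X)&=(d+3)\,\nu\,X-(d+2)\,X+2\,V\,(E+\tau X)\,,\label{I3}\\
\D(z\,V)&=(d+4)\,\nu\,V-(d+2)\,V+\nu\,z^2E+(1+\tau)\,V^2\,,\label{I4}\\
\D(g\,E)&=K\,X^2+\alpha\,X\,E+E^2-\eps\,X\,.\label{I5}
\end{align}
Moreover, if $u(z_0)=0$, then $X+|E|+|V|\le C\,u^{p-2}$ near $z_0$.
\end{lemma}

\begin{proof}
The first four formulas follow from $\nu g'=E+\sigma X$ and $V^2=\nu z^2X$. For the
last one, we write
$\D(gE)=\nu g\,\big(\nu Q'-(d+2)zQ\big)+E\,\big(E+(1+\tau)X\big)$ and use
\eqref{ODE}.

It remains to consider the case $u(z_0)=0$, in which $p<2$ and
$|F(u)|\le Cu^{p-1}$. We integrate $(\nu^{d/2}u')'=-\nu^{d/2-1}F(u)$ from $-1$. As
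$u$ is nondecreasing, we find $u'\le Cu^{p-1}$ near $z_0$. The equation then gives
$|\nu u''|\le Cu^{p-1}$ and $(\nu u'^2)'\le Cu^{p-1}u'$, so that
$\nu u'^2\le Cu^p$. This proves the stated bound. As a consequence, all terms in
\eqref{I1}--\eqref{I5} are bounded after multiplication by $u^2$. The boundary terms
at $z_0$ are $O(u^{3p/2-1})$ and vanish.
\end{proof}

Identity~\eqref{I5} is the axially symmetric form of the computation
of~\cite{GS,BE,BVV}. On its own it gives
$\eps\,\ii\ge\gamma^\#\av{X^2}\ge\gamma^\#\,\ii^2$ when $\gamma^\#\ge0$, which is the
exponent of~\cite{DE}.

\section{A pointwise bound and the optimal exponent}\label{S4}

In this section we assume \eqref{Range} and take $\gamma=\gamma_\star$.
Condition~\eqref{Range} implies
\[
0<\gamma_\star\le\omega<\frac\delta d\quad\text{and}\quad
\tau\le\frac{d\,(d+3)}{(d+1)(d+2)}\,,
\]
and in particular $\sigma<0$. Our aim is to show that the function $u$ of
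Lemma~\ref{LEL} cannot exist. Let
\[
\eta=\frac\eps{d+2}\,.
\]
The first lemma is needed only if $p>2$.

\begin{lemma}\label{LSmall}
If $2<p\le2+2/(d+1)$, then $\eta\le1/4$.
\end{lemma}

\begin{proof}
Let $S=\av{X^2}$, $w=1-\ii^2/S\in(0,1)$ and $y=-\av{X\nu g'}/S$. We have
$\av{XE}=-(y+\sigma)S$, hence $\av{E^2}\ge(y+\sigma)^2S$. By \eqref{I5} and
\eqref{Rel},
\[
\gamma_\star\,(1-w)\ge\omega-(\omega-\sigma)\,y+y^2\ge\gamma^\#\,.
\]
Since $\gamma_\star\le\omega$ and $0<-\sigma<\omega/2$, the first inequality gives
$y\ge2w/3$. Since $\delta\ge2(p-1)$, the two inequalities together give
\[
w\le1-\frac{\gamma^\#}{\gamma_\star}=\frac{2+(d+3)(p-1)/\delta}{(d+1)(d+2)}
\le w_d:=\frac{d+7}{2\,(d+1)(d+2)}\,.
\]

Let $Y=F(u)/u$ and $J=Y-X=d\,zg-\nu g'-2X$. As $\D(g\psi)=\nu g\psi'-J\psi$, we
have $\av{J\psi}=\av{\nu g\psi'}$. We take successively $\psi=1$, $X$ and $Y$, and
use $\nu gX'=2X(\nu g'-zg)$ and $Y'=(d+\eps+aY)\,g$. With
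$k=\frac{4+2(d-1)y}{d+2}$, this gives
\[
\av J=0\,,\qquad\av{XJ}=-k\,S\,,\qquad
\av{J^2}=(d+\eps)\,\ii+\big(a+(1-a)\,k\big)\,S\,.
\]
The variance of $X$ is $wS$, so $k^2S^2\le wS\av{J^2}$. This can be written as
\begin{equation}\label{CS}
\gamma_\star\Big(1+\frac d\eps\Big)(1-w)\ge\frac{k^2}w-k-a\,(1-k)\,.
\end{equation}
Here $k\ge k_0:=\frac4{d+2}\big(1+\frac{d-1}3w\big)\ge w$. The right-hand side is
increasing for $k\ge w$, so we may replace $k$ by $k_0$. We also have
$a(1-k_0)\le a\,\frac{d-2}{d+2}\le\frac{2(d-1)}{(d+2)^2}$.

Suppose that $\eta>1/4$, so that $1+d/\eps<\frac{5d+2}{d+2}$. If $d=1$, then
$\gamma_\star\le5/3$ and \eqref{CS} gives
$\frac{35}9(1-w)>\frac{16}{9w}-\frac43\ge4(1-w)$, which is absurd. If $d\ge2$, then
$\gamma_\star\le\frac4{d+2}$. After multiplication by $(d+2)^2/4$, \eqref{CS} gives
\[
\frac4w+\frac{d^2+34\,d+28}9\,w<\frac{23\,d+37}6\,.
\]
For $d\ge4$ this is false: $4/w_d$ already exceeds the right-hand side, because
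$25d^2-54d-163>0$. For $d=2$ and $d=3$, the left-hand side is decreasing on
$(0,w_d]$. Its values at $w_2=\frac38$ and $w_3=\frac14$ are
$\frac{89}6>\frac{83}6$ and $\frac{715}{36}>\frac{106}6$, again a contradiction.
\end{proof}

If $u$ is positive, \eqref{ODE} shows that $Q=\eta\,z\,g$ at both poles. The key
point is that the difference has a sign in between.

\begin{lemma}\label{LPoint}
We have $E\ge\eta\,V$ on $(z_0,1)$. Moreover, $\av{\phi\,V}\ge0$ for every bounded
even function $\phi\ge0$.
\end{lemma}

\begin{proof}
Let $\zeta=\eta z$, $R=Q-\zeta g$ and $\rho=2-\omega+\sigma=2\tau(d-1)/d\ge0$. With
the weight $W=\nu^{d/2+1}u^{2-\omega}e^{\eta z^2/2}$, Equation~\eqref{ODE} becomes
\begin{equation}\label{WR}
(W R)'=W\,g\,P\,,\qquad P:=K\,g^2-\rho\,\zeta\,g-\zeta^2-(d+3)\,\eta\,.
\end{equation}
The function $WR$ tends to $0$ at $z_0$ and at $1$. If $u(z_0)=0$, this follows
from Lemma~\ref{LId} and $p-\omega=2\tau>0$.

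We claim that $P'<0$ at every point where $P=0$ and $R<0$. At such a point,
\[
D:=g\,(2Kg-\rho\,\zeta)=Kg^2+\zeta^2+(d+3)\,\eta>2\eta
\quad\text{and}\quad g'<g\,(\sigma g+\zeta)\,.
\]
Since $P'=D\,g'/g-\eta\,(\rho g+2\zeta)$, it is enough to check that
\begin{equation}\label{Claim}
D\,(\sigma g+\zeta)\le\eta\,(\rho\,g+2\,\zeta)\,.
\end{equation}
If $\zeta\le0$, the left-hand side is at most $2\eta\zeta$. If
$0<\zeta\le-\sigma g$, it is nonpositive. In both cases \eqref{Claim} holds.

It remains to consider $\chi:=\zeta/g>-\sigma$. Then $P=0$ and \eqref{Rel} give
\[
0<B:=\frac{(d+3)\,\eta}{g^2}=K-\rho\,\chi-\chi^2<K+\rho\,\sigma-\sigma^2=p-2\,.
\]
So this case occurs only if $p>2$, and Lemma~\ref{LSmall} applies. From
$\chi^2\le\eta B/(d+3)$, $\eta\le\frac14$ and $B<\frac2{d+1}$, we get
\[
(d+3)\,\chi\le\sqrt{\tfrac12+\tfrac1{d+1}}\le
\min\big\{1,\tfrac34+\tfrac1{d+2}\big\}\,.
\]
In particular $\rho+2\chi\le2$. The quantity $\rho/2-(d+3)\sigma$ is decreasing in
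$p$ and equals $1+\frac1{d+2}$ at $p=2+\frac2{d+1}$. Hence
$(d+3)(\chi+\sigma)+\eta\le\rho/2$. As
$D/g^2=2B+(\rho+2\chi)\chi\le2B+2\chi$, we conclude that
\[
\frac D{g^2}\,(\chi+\sigma)\le2B\,(\chi+\sigma)+2\chi^2
\le\frac{2B}{d+3}\,\big((d+3)(\chi+\sigma)+\eta\big)\le\frac{\rho\,\eta}{g^2}\,.
\]
This proves \eqref{Claim} and the claim.

Suppose now that $\{R<0\}$ is not empty. On one of its components, $WR$ is negative
and tends to $0$ at both ends. By \eqref{WR}, $P$ is negative at some point of this
component and positive at a later one. In between, $P$ has a zero with $P'\ge0$,
which contradicts the claim. Hence $R\ge0$, that is, $E\ge\eta V$.

Finally, $R\ge0$ means that $u^{-\tau}u'e^{-\eta z^2/2}$ is nondecreasing on
$(z_0,1)$, and so is $u^{1+\tau}$. By taking the product, we find
$(uu')(z)\ge(uu')(-z)$ for $z\in(0,1)$; this is trivial if $u(-z)=0$. The last
assertion follows because $\av{\phi V}$ is a positive multiple of
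$\int_{-1}^1\phi\,\nu^{d/2}z\,uu'\,dz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{Upper}, it is enough to show that no nonconstant function satisfies
\eqref{Rev} with $\gamma=\gamma_\star$. Otherwise, let $u$ be given by
Lemma~\ref{LEL} and set
\[
T=\frac{d+1}d\,\ii\,,\qquad\xi=X-T\,\nu\,.
\]
By \eqref{Rel}, the relation $\eps=\gamma_\star\ii$ means that $KT=(d+3)\,\eta$.
From \eqref{I5}, from \eqref{I3}, and from \eqref{I1}--\eqref{I2} respectively, we
get
\begin{align*}
K\av{X^2}&=\eps\,\ii-\av{E^2+\alpha XE}\,,\\
KT\av{\nu X}&=\eps\,\ii-2\,\eta\av{V(E+\tau X)}\,,\\
KT^2\av{\nu^2}&=\eps\,\ii-\frac{2\,\eta\,T}{d+1}\av{(d+2)\,V+(d+1)\,\nu V}\,.
\end{align*}
The terms $\eps\,\ii$ cancel in $K\av{\xi^2}$. We use \eqref{I4} to eliminate
$(d+2)\av V$ and obtain
\[
0=\av{K\xi^2+E^2+\alpha XE-4\,\eta\,V(E+\tau X)}
+\frac{2\,\eta\,T}{d+1}\av{(2d+5)\,\nu V+\nu z^2E+(1+\tau)\,V^2}\,.
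\]
By Lemma~\ref{LPoint}, $XE\ge\eta XV$ and
$\av{\nu z^2E}\ge\eta\av{\nu z^2V}\ge0$. Let $b=2\tau-\alpha/2$. By completing
squares, we have
\[
E^2-4\,\eta\,VE\ge-\frac{4K\eta\,T}{d+3}\,V^2\,,\qquad
K\xi^2-2\,b\,\eta\,VX\ge-\frac{b^2\eta\,T}{d+3}\,V^2-2\,b\,\eta\,T\,\nu V\,.
\]
After division by $\eta\,T$, we arrive at
\begin{equation}\label{Final}
0\ge c\av{V^2}+2\Big(\frac{2d+5}{d+1}-b\Big)\av{\nu V}\,,\qquad
c:=\frac{2\,(1+\tau)}{d+1}-\frac{4K+b^2}{d+3}\,.
\end{equation}
The second term is nonnegative by Lemma~\ref{LPoint}, since $b<2$. We have
$4K+b^2=4\tau+(4d+1)\,\tau^2/d^2$ and $\tau/d\le\frac4{3(d+1)}$, so that
\[
(d+1)(d+3)\,c=8+2\,(d-1)(1-\tau)-(d+1)(4d+1)\,\frac{\tau^2}{d^2}
>8-\frac{64}9>0\,.
\]
As $\av{V^2}>0$, this contradicts \eqref{Final}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Take any function with unit $\mathrm L^2$ norm, so that $\mathsf e=\Phi_a(\hh)$. As
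a function of $\mathsf e$, the quantity $\Phi_{a+\gamma_\star}(\hh)$ has first
derivative $e^{\gamma_\star\hh}$ and second derivative
$\gamma_\star\,e^{(\gamma_\star-a)\hh}$. We have $\gamma_\star>a$. This is clear if
$p\le2$. If $p>2$, then $\omega<2$ and $\gamma_\star>K=a-\sigma(2-\omega)>a$. Hence
$\Phi_{a+\gamma_\star}(\hh)\ge\mathsf e+\gamma_\star\mathsf e^2/2$. Optimality
follows from \eqref{Taylor} in Appendix~\ref{A}.
\end{proof}

\section{Inequalities based on weighted identities}\label{S5}

In this section $2<p<2^*$. We insert a power of $u$ in \eqref{I5}, as is done
in~\cite{GS,BVV}; this is the elliptic counterpart of the nonlinear flows
of~\cite{Dem,DEKL,DE}. The new step is a variance estimate that removes the weight
afterwards. Let
\[
K_\beta:=K-\tfrac14\,(\alpha-\beta)^2
=\gamma^\#+\tfrac14\,\beta\,(a+\omega-\beta)\,.
\]

\begin{lemma}\label{LW}
Let $u$ be as in Lemma~\ref{LEL}. If $0<\beta\le a$ and $K_\beta>0$, then
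\[
\gamma>K_\beta\Big(1-\frac\beta{1+4\ell}\Big)\,,\quad\text{where}\quad
\ell:=\frac1a\Big(\gamma+\frac d\ii\Big)\,.
\]
\end{lemma}

\begin{proof}
Let $\vartheta=\gamma/K_\beta$. We may assume that $\vartheta<1$. Let
$M_s=\iS{u^s}$, so that $M_2=1$. We denote by $\mathbb E$ and $\mathrm{Var}$ the
mean and the variance for the probability measure $u^{2-\beta}d\mu/M_{2-\beta}$,
and we set $x=\mathbb EX/\ii$. The identity $\av{\D(u^{-\beta}gE)}=0$ gives
\[
\eps\,\mathbb EX=\mathbb E\big[KX^2+(\alpha-\beta)XE+E^2\big]
\ge K_\beta\,\mathbb E[X^2]\,.
\]
Hence $\mathrm{Var}X\le x\,(\vartheta-x)\,\ii^2$ and $0<x\le\vartheta<1$. The
function $M_{2-\beta}\,u^\beta$ has mean $1$ and variance
$v=M_{2-\beta}M_{2+\beta}-1$. Its covariance with $X$ is $(1-x)\,\ii$. Therefore
\begin{equation}\label{V1}
(1-x)^2\le v\,x\,(\vartheta-x)\,.
\end{equation}

Equation~\eqref{EL} has the form $-\Delta u+\ell\,\ii\,u=c_0\,\ii\,u^{p-1}$ with
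$c_0>0$. Testing it with $u$ and with $u^{1-\beta}$ gives
\[
\ell+1=c_0\,M_p\quad\text{and}\quad
\ell+(1-\beta)\,x=c_0\,M_{p-\beta}/M_{2-\beta}>0\,.
\]
Since $\beta\le p-2$, H\"older's inequality gives
$M_{p-\beta}M_{2+\beta}\le M_pM_2$. This means that
\begin{equation}\label{V2}
\big(\ell+(1-\beta)\,x\big)\,v\le1-(1-\beta)\,x\,.
\end{equation}
We eliminate $v$ between \eqref{V1} and \eqref{V2}, and write $\vartheta=1-\beta t$
with $t>0$. The cubic terms in $x$ cancel and we are left with
\[
\ell\,(1-x)^2+\beta^2\,t\,x^2\le\beta\,(1-t)\,x\,(1-x)\,.
\]
It follows that $1-t\ge2\sqrt{\ell t}$. Hence $1-t>(1-t)^2\ge4\ell t$, that is,
$t<1/(1+4\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The claimed lower bounds are $\underline\gamma=K_\beta-\beta a/4$ in (i) and
$\underline\gamma=K(1-\alpha)$ in (ii). Both are at most
$\delta/d=\omega\,(1+2/d)$. In (i), this follows from $\gamma^\#\le\omega$ and
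$\beta\le8/d$. In (ii), it follows from $1\le\tau<d/(d-2)$, which gives
$\tau(1-\alpha)\le1$.

If $\Gamma<\underline\gamma$, we pick $\gamma\in(\Gamma,\underline\gamma)$ and
apply Lemmas~\ref{LEL} and~\ref{LW}. In case (i), $\beta\le1$ and $\ell>\gamma/a$,
so that
\[
\gamma>K_\beta\,\frac{4\ell}{4\ell+\beta}>K_\beta\,\frac{4\gamma}{4\gamma+\beta a}\,.
\]
In case (ii), we take $\beta=\alpha=a-\sigma\le a$ and find $\gamma>K(1-\alpha)$.
In both cases $\gamma>\underline\gamma$, a contradiction.
\end{proof}

For $d\ge3$ and $t\ge0$, let
\[
U_t=(\cosh t-z\sinh t)^{1-d/2}\,,\qquad N(t)=\|U_t\|_2^2\,,\qquad
Z_t=(1+z\tanh t)^{-2}\,.
\]
We also set $N(\infty)=\lim_{t\to\infty}N(t)=0$ and $Z_\infty=(1+z)^{-2}$. The
functions $U_t$ satisfy $\|U_t\|_{2^*}=1$ and realize equality in Sobolev's
inequality
\begin{equation}\label{Sob}
\|f\|_2^2+\tfrac4{d(d-2)}\,\|\nabla f\|_2^2\ge\|f\|_{2^*}^2\,.
\end{equation}
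We use the following consequence of the theorem of G.~Bianchi and
H.~Egnell~\cite{BiEg}. If $f_n\ge0$, $\|f_n\|_{2^*}=1$ and the left-hand side of
\eqref{Sob} tends to $1$, then after rotations $f_n-U_{t_n}\to0$ in
$\mathrm H^1(\Sd)$ for some $t_n\ge0$. We also use the inequality
\begin{equation}\label{Bubble}
\log\iS{Z_t}-\iS{\log Z_t}>\frac2{d-2}\,\big(1-N(t)\big)
\quad\forall\,t\in(0,\infty]\,,
\end{equation}
which is proved in Appendix~\ref{B}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose that $\Gamma(p_n,d)<\gamma_n<\delta(p_n)/d$ along a sequence
$p_n\uparrow2^*$. Let $u_n$ be given by Lemma~\ref{LEL}. We pass to subsequences
whenever needed.

\smallskip\noindent\emph{1) The functions $u_n$ stay away from the constants.} We
have
\[
\frac{\gamma_n}K<\frac{(d+2)^2}{d^2\,(p_n-1)}\longrightarrow1-\frac4{d^2}\,.
\]
Lemma~\ref{LW} with $\beta=\alpha$ then shows that $\ell$ is bounded. Hence
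$\liminf\ii[u_n]>0$.

\smallskip\noindent\emph{2) They are almost optimal in \eqref{Sob}.} We now
normalize by $\|u_n\|_{2^*}=1$ and set
\[
N_n=\|u_n\|_2^2\,,\qquad Y_n=\frac{u_n^{2-2^*}}{N_n}\,,\qquad
s_n=\frac{2^*-p_n}{2^*-2}=\frac{\delta(p_n)}4\,.
\]
Let $\mathbb E_n$ be the mean for the probability measure $u_n^{2^*}d\mu$. Then
$\mathbb E_nY_n=1$ and $\mathbb E_nY_n^{s_n}=N_n^{-s_n}\iS{u_n^{p_n}}$. Since
$\Phi_\kappa$ increases with $\kappa$, \eqref{Rev} also holds with
$\gamma=\delta(p_n)/d$. By \eqref{Sob}, \eqref{Rev} and Jensen's inequality, in
this order,
\begin{equation}\label{Chain}
1-\frac{2s_n}d\,(1-N_n)\le N_n+\frac{2p_n}{d^2}\,\|\nabla u_n\|_2^2
\le\big(\mathbb E_nY_n^{s_n}\big)^{\frac4{d(p_n-2)}}\le1\,.
\end{equation}
Hence, after rotations, $u_n-U_{t_n}\to0$ in $\mathrm H^1(\Sd)$, with
$t_n\to t\in[0,\infty]$ and $N_n\to N(t)$. By Step~1, $t>0$. Taking logarithms in
\eqref{Chain} gives
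\begin{equation}\label{Liminf}
\liminf_{n\to\infty}\frac1{s_n}\log\mathbb E_nY_n^{s_n}
\ge-\frac2{d-2}\,\big(1-N(t)\big)\,.
\end{equation}

\smallskip\noindent\emph{3) Passing to the limit.} The law of
$\cosh^2t_n\;U_{t_n}^{2-2^*}$ under $U_{t_n}^{2^*}d\mu$ is the law of $Z_{t_n}$
under $d\mu$ (see Appendix~\ref{B}). Since $\|u_n-U_{t_n}\|_{2^*}\to0$, we have
$u_n^{2^*}-U_{t_n}^{2^*}\to0$ in $\mathrm L^1$, and $u_n/U_{t_n}\to1$ in
probability for either measure. So, with $L_n=N_n\cosh^2t_n$, the random variable
$L_nY_n$ converges in law to $Z_t$. We may assume that $L_n\to L$, and Fatou's
lemma gives $\iS{Z_t}\le L\le\infty$.

Fix $s\in(0,1)$. The variables $Y_n^s$ are uniformly integrable because
$\mathbb E_nY_n=1$. For $n$ large, Jensen's inequality gives
\[
\frac1{s_n}\log\mathbb E_nY_n^{s_n}\le\frac1s\log\mathbb E_nY_n^s
\longrightarrow\frac1s\log\iS{Z_t^s}-\log L\,.
\]
By \eqref{Liminf}, $L$ is finite. Letting $s\to0$, we obtain
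\[
\iS{\log Z_t}-\log\iS{Z_t}\ge-\frac2{d-2}\,\big(1-N(t)\big)\,,
\]
which contradicts \eqref{Bubble}.
\end{proof}

\section{Further results and concluding remarks}

For $p>2$, let $\mu(\lambda)$ be the optimal constant in
$\frac{p-2}d\|\nabla u\|_2^2+\lambda\|u\|_2^2\ge\mu(\lambda)\|u\|_p^2$. The
estimate of $\mu(\lambda)$ given in~\cite{DE} improves as follows.

\begin{corollary}
Let $2<p<2^*$ and $0<\gamma\le\Gamma(p,d)$. Then
\[
\mu(\lambda)\ge\Big(\lambda+\frac{p-2}\gamma\,(\lambda-1)\Big)^{\frac\gamma{\gamma+p-2}}
\quad\forall\,\lambda\ge1\,.
\]
If $p\le2+2/(d+1)$, then
$\mu(\lambda)=\lambda-\frac{p-2}{2\gamma_\star}(\lambda-1)^2+o\big((\lambda-1)^2\big)$
as $\lambda\to1_+$.
\end{corollary}

\begin{proof}
We argue as in~\cite{DE}. With $r=1+\gamma/(p-2)$, Inequality~\eqref{Imp} gives
$\mu(\lambda)\ge\min_{s\ge1}\frac1s\big(\lambda+\frac{s^r-1}r\big)$, which is the
stated bound. With $\gamma=\gamma_\star$, this bound has the stated expansion. The
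matching upper bound follows from \eqref{Taylor}, with $t$ chosen so that
$\mathsf e[u_t]/\|u_t\|_2^2=(\lambda-1)/\gamma_\star$.
\end{proof}

For $p>2$ and $\theta=(p-2)/(p-2+\gamma)$, Inequality~\eqref{Imp} says that, in the
family of inequalities of~\cite{BD} with parameter $\theta$, constants remain
optimal up to the threshold of linear instability. In their respective ranges,
Theorems~\ref{T1} and~\ref{T2} identify the smallest $\theta$ with this property.

The value of $\Gamma$ outside these two ranges remains open. We have no reason to
think that the endpoint in \eqref{Range} is sharp. However, \eqref{Upper} shows
that $\Gamma<\gamma_\star$ as soon as $p>2+\frac{4d+6}{d(d+1)}$, so that
Theorem~\ref{T1} cannot extend to all subcritical exponents.

\appendix
\section{Test functions}\label{A}

We prove \eqref{Upper}. The first test function comes from the fourth order
analysis of~\cite{F}. Let
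\[
u_t=1+t\,z+b\,t^2\Big(z^2-\frac1{d+1}\Big)\,,\qquad
v_d=\iS{\Big(z^2-\frac1{d+1}\Big)^2}=\frac{2d}{(d+1)^2(d+3)}\,.
\]
Using $\iS{z^2}=\frac1{d+1}$ and $\iS{z^4}=\frac3{(d+1)(d+3)}$, we find that, as
$t\to0$,
\begin{align*}
\frac1d\,\|\nabla u_t\|_2^2&=\frac{t^2}{d+1}+\frac{2(d+1)}d\,b^2\,v_d\,t^4\,,\\
\mathsf e[u_t]&=\frac{t^2}{d+1}
+\Big(b^2+(p-1)\,b-\frac{(p-1)(p+d)}{4d}\Big)\,v_d\,t^4+o(t^4)\,.
\end{align*}
The choice $b=\tau/2$ gives
\begin{equation}\label{Taylor}
\|\nabla u_t\|_2^2-d\,\mathsf e[u_t]
=\frac{d\,\gamma_\star}2\,\mathsf e[u_t]^2\,\big(1+o(1)\big)\,.
\end{equation}
By \eqref{Imp}, the left-hand side is at least
$\frac{d\,\gamma}2\,\mathsf e[u_t]^2(1+o(1))$. Hence $\Gamma\le\gamma_\star$.

Next, take a fixed bump function rescaled to a ball of radius $t\to0$. Then
$\ii=O(t^{-2})$ and $\hh=\frac dp\log\frac1t+O(1)$. So \eqref{Imp} requires
$p-2+\gamma\le2p/d$, that is, $\Gamma\le\delta/d$.

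\section{An inequality for the Sobolev optimizers}\label{B}

We prove \eqref{Bubble}. Let $h=\cosh t+z\sinh t$. The conformal map
$z\mapsto\partial_th/h$ pushes $d\mu$ forward to $U_t^{2^*}d\mu$, and it pulls
$U_t^{2-2^*}$ back to $h^{-2}$. In particular
\[
N=\iS{h^{-2}}\quad\text{and}\quad n:=-\frac{N'}{2N}=\frac1N\iS{z\,U_t^2}\,.
\]
We have $\frac d2\,nN=\iS{U_t\,\nabla z\cdot\nabla U_t}$ and
$\iS{\nu\,U_t^2}\le N(1-n^2)$. By the Cauchy-Schwarz inequality and the equality in
\eqref{Sob},
\[
\tfrac14\,d^2\,n^2N^2\le N\,(1-n^2)\,\tfrac14\,d\,(d-2)\,(1-N)\,.
\]
For $t>0$, this gives $n^2N<(1-n^2)(1-N)$, that is, $n^2<1-N$.

Let $\mathcal L=\partial_t^2+d\coth t\,\partial_t$. The identities
\[
(\partial_th)^2=h^2-\nu\,,\quad\coth t\;\partial_th=h+\frac z{\sinh t}\,,\quad
d\iS{z\,h^{s-1}}=(s-1)\sinh t\iS{\nu\,h^{s-2}}
\]
give the classical formula $\mathcal L\iS{h^s}=s\,(s+d)\iS{h^s}$. Hence
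$\mathcal LN=-2(d-2)N$ and $\mathcal L\iS{\log h}=d$. The difference of the two
sides of \eqref{Bubble} is
\[
G(t)=\log N+2\iS{\log h}-\frac2{d-2}\,(1-N)\,,
\]
and it satisfies $\mathcal LG=4\,(1-N-n^2)>0$. So $(\sinh^dt\;G')'>0$. As
$G(0)=0$, the function $G$ is positive and increasing on $(0,\infty)$.

Finally, let $t\to\infty$. Then $\iS{\log Z_t}$ converges to $\iS{\log Z_\infty}$
by dominated convergence. Also $\iS{Z_t}$ converges to $\iS{Z_\infty}\le\infty$, by
monotone convergence of the even part of $Z_t$. This gives \eqref{Bubble} for
$t=\infty$.

\end{document}
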